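\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newcommand{\Zt}{\tilde{\mathcal Z}}
\newcommand{\artanh}{\operatorname{artanh}}
\begin{document}
\begin{center}
{\bf\sc\Large
Breakdown of analytic self-duality\\[2mm] in two-dimensional spin glasses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1truecm
\begin{abstract}\noindent
Nishimori reduced the duality conjecture for the multicritical point of the
square-lattice $\pm J$ Ising model to the analyticity of a function $d(K)$,
and left that analyticity open.
We show that the hypothesis is untenable except at the solvable replica
numbers $n=1,2$.
For every $n\ge 3$, and for the quenched system, analyticity of $d$ in the
thermodynamic limit forces the free energy to be infinitely differentiable.
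It rules out first-order, power-law, logarithmic and Kosterlitz--Thouless
singularities.
If analyticity is required uniformly in the system size, it rules out every
singularity for $n\ge 3$, and it is false for the quenched system.
The main reason is that $d$, unlike the Kramers--Wannier map, is not an
involution.
The conjectured location of the multicritical point is not itself disproved.
\end{abstract}

\section{Introduction}
Few exact results are known for spin glasses in finite dimensions, and most of
them hold on the Nishimori line (NL), where gauge symmetry is available
\cite{HN2001}.
The multicritical point is believed to lie on this line.
For the square lattice, a combination of duality and the replica method led to
the conjecture \cite{NN,MNN,TSN} that it is located where the principal
Boltzmann factor equals its dual.
In the quenched limit this gives $p=0.889972$ for the density of ferromagnetic
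bonds.

Nishimori \cite{N07} gave this ansatz a precise mathematical basis.
He defined a decreasing function $d(K)$ by requiring that the normalized
partition function at coupling $d(K)$ equal its dual at coupling $K$.
He then showed that the conjecture follows if the free energy has a unique
singularity and $d$ is analytic.
The analyticity of $d$ was left as an open problem.

Later work has been mainly numerical or approximate.
The estimate $p_c=0.89081(7)$ of \cite{HPPV} lies slightly above the
conjectured value, and cluster versions of the ansatz reproduce most of the
difference \cite{ONB,Ohzeki}.
The original ansatz remains in use as an estimate of thresholds of quantum
codes \cite{English,MT}.
These studies suggest that some step of the argument fails for the quenched
system.
We know of no published theorem on the analyticity of $d$ beyond the cases
$n=1,2$, which reduce to the Ising and four-state Potts models \cite{MNN}.

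In this paper we treat all remaining positive integers $n$ together with the
quenched system.
The idea is to apply the duality twice.
For a Kramers--Wannier transformation this gives the identity.
Here it does not (Theorem \ref{th:iterate}), and the free energy then obeys a
nontrivial functional equation.
If $d$ is analytic, that equation has only smooth solutions
(Theorem \ref{th:smooth}).
The hypothesis that was meant to locate the transition thus excludes every
transition of a standard type.
Theorems \ref{th:uniform} and \ref{th:quenched} give stronger conclusions for
the finite-size functions.
No limit in the replica number is exchanged with the thermodynamic limit, and
no numerical input is used.

The tools are classical.
Functional equations of the kind in Lemma \ref{lem:functional} are treated in
\cite{Kuczma,Milnor}.
The use of a symmetry of infinite order to constrain a free energy is familiar
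from inversion relations \cite{JM}.
The mechanism of Theorem \ref{th:quenched} is of the type discovered by
Griffiths \cite{Griffiths69}.

\section{Duality relation and the function $d(K)$}
The Hamiltonian is $-J\sum_{\langle ij\rangle}\tau_{ij}S_iS_j$, where the
$\tau_{ij}$ are independent and equal $1$ with probability $p$ and $-1$
otherwise.
We stay on the NL and write
\begin{equation}
 K=\beta J,\qquad r=e^{-2K}=\frac{1-p}{p},\qquad \theta=\tanh K=2p-1 .
\end{equation}

On a torus, duality mixes periodic and antiperiodic boundary conditions.
We therefore use a lattice $G_L$ on which it is exact.
Take the sites $(i,j)$ with $0\le i\le L$ and $1\le j\le L$, joined by
nearest-neighbor bonds.
Contract each of the columns $i=0$ and $i=L$ to a single site, called a
terminal, and join the two terminals by one extra bond.
This planar graph is isomorphic to its dual.
It has $N=L(L-1)+2$ sites and $N_B=2(N-1)$ bonds.

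For an integer $n\ge1$, the averaged partition function $[Z^n]$ describes
variables $\sigma_i\in\{\pm1\}^n$.
The weight of a bond is $x_k=\cosh((n+1-2k)K)/\cosh K$ when $k$ components of
$\sigma_i\sigma_j$ are negative.
The dual weights $x_k^*$ are the unitary Fourier transform of these on
$\{\pm1\}^n$.
The normalized weights $u_k=x_k/x_0$ and $u_k^*=x_k^*/x_0^*$ are \cite{MNN,N07}
\begin{equation}
 u_k=\frac{r^k+r^{n+1-k}}{1+r^{n+1}},\qquad
 u_k^*=\left\{\begin{array}{ll}\theta^{k}&(k~{\rm even})\\
 \theta^{k+1}&(k~{\rm odd}).\end{array}\right.
 \label{weights}
\end{equation}
For a bond weight $v$ put
$\Zt(v)=2^{-n}\sum_\sigma\prod_{\langle ij\rangle}v(\sigma_i\sigma_j)$, and
define
\begin{equation}
 g_L(K)=\frac{\log\Zt(u(K))}{N-1},\qquad
 g_L^*(K)=\frac{\log\Zt(u^*(K))}{N-1}.
\end{equation}
The duality of Wu and Wang \cite{WuWang} on $G_L$ reads
\begin{equation}
 g_L^*(K)=g_L(K)+\ell(K),\qquad \ell=2\log\frac{x_0}{x_0^*}.
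 \label{duality}
\end{equation}
Let $U=\sum_{k\ge1}\binom nk u_k$ and $U^*=\sum_{k\ge1}\binom nk u_k^*$.
The Fourier transform and its inverse give
\begin{equation}
 \ell=n\log2-2\log(1+U)=2\log(1+U^*)-n\log 2 .
 \label{ell}
\end{equation}

We label the quenched system by $n=0$.
Its functions are obtained by dividing the above ones by $n$ and letting
$n\to0$ at fixed $L$, but they can be defined directly.
Let $F$ be the gauge class of $\tau$, that is, its pattern of frustration.
On the NL its probability is $P_F=Z_F/\{2(2\cosh K)^{N_B}\}$, where $Z_F$ is the
partition function of any member of the class \cite{N86}.
With $H$ the Shannon entropy and $h(p)=-p\log p-(1-p)\log(1-p)$, set
\begin{equation}
 g_L=\frac{H(\tau|F)}{N-1},\qquad
 g_L^*=\log2-\frac{H(F)}{N-1},\qquad
 \ell=\log2-2h(p).
 \label{quenched}
\end{equation}
Equation (\ref{duality}) holds again, because $H(\tau|F)+H(F)=N_Bh(p)$.

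In all cases $g_L$ and $g_L^*$ have limits $g$ and $g^*$ as $L\to\infty$, and
the limits do not depend on the boundary condition.
The function $g$ differs from $-\beta$ times the free energy per site by an
analytic term, so we simply call it the free energy.
The function $\ell$ is analytic on $(0,\infty)$.

\begin{lemma}
{\rm (i)} Let $n\ge1$, let $v>0$ with $v({\bf 1})=1$, and put
$\epsilon=\max_{\sigma\ne{\bf 1}}v(\sigma)$. As $\epsilon\to0$,
\begin{equation}
 \lim_{L\to\infty}\frac{\log\Zt(v)}{N-1}
 =\sum_{\sigma\ne{\bf 1}}v(\sigma)^4+O(\epsilon^6).
\end{equation}
{\rm (ii)} For $n=0$ we have $g\ge6p^2(1-p)^2\log2$, and
$0\le g^*=O(\theta^8)$ as $\theta\to0$.
\label{lem:series}
\end{lemma}
{\em Proof.}
We may work on an $L\times L$ torus with $L\ge6$ and $N=L^2$ sites.

(i) Put $z=\sum_{\sigma\ne{\bf 1}}v(\sigma)^4$.
Draw the bonds with $\sigma_i\sigma_j\ne{\bf 1}$ on the dual lattice, label them
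by $\sigma_i\sigma_j$, and split them into connected components.
The labels at each dual site multiply to ${\bf 1}$, so no site has degree one.
A component with fewer than six bonds is therefore an elementary square with a
constant label.
There are at most $NC^m$ labelled components with $m$ bonds, where $C$ depends
only on $n$.
Ignoring the constraints between components gives
$\log\Zt\le N\{z+\sum_{m\ge6}(C\epsilon)^m\}$.

For the lower bound, keep only the configurations in which the sites with
$\sigma_i\ne{\bf 1}$ are pairwise non-adjacent.
They form a hard-core gas of activity $z$, in which each site is occupied with
probability at most $z$.
When sites are added one at a time, each multiplies the partition function of
this gas by at least $1+z(1-4z)$.
The limit is thus at least $z-O(z^2)$.

(ii) Given $F$, the law of $\tau$ is the image of the Gibbs measure under
gauge transformations.
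Hence $H(\tau|F)+\log2$ is the averaged Gibbs entropy, and the variables
$\tau_{ij}S_iS_j$ have the same joint law as the $\tau_{ij}$.
The Gibbs entropy is at least the sum over $i$ of the entropy of $S_i$ given
all other spins.
The latter equals $\log2$ when exactly two of the four variables
$\tau_{ij}S_iS_j$ at $i$ are negative, which has probability $6p^2(1-p)^2$.

On the torus $F$ takes $2^{N+1}$ values.
By Jensen's inequality and Parseval's identity,
\[
 0\le(N+1)\log2-H(F)\le\log\Big(2^{N+1}\sum_FP_F^2\Big)
 =\log\sum_\gamma\theta^{2|\gamma|},
\]
where $\gamma$ runs over even subgraphs.
Their components have at least four bonds, so the counting in (i) bounds the
last expression by $N\,O(\theta^8)$.
\hfil\qed

\begin{lemma}
Let $c_n=n\log2$ for $n\ge1$ and $c_0=\log2$.
As $K$ goes from $0$ to $\infty$, the functions $g_L$ and $g$ decrease strictly
from $c_n$ to $0$, while $g_L^*$ and $g^*$ increase strictly from $0$ to $c_n$.
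On each compact subinterval of $(0,\infty)$, the difference quotients of $-g$
and $g^*$ lie between two positive constants.
\label{lem:monotone}
\end{lemma}
{\em Proof.}
Let $n\ge1$.
By Eq.~(\ref{weights}), $(\log u_k)'<0<(\log u_k^*)'$ for $k\ge1$.
The derivative of $\log\Zt(u)$ is the sum over bonds of the thermal average of
$(\log u)'(\sigma_i\sigma_j)$.
Given all other variables, a site of degree four takes each value with
probability at least $2^{-n}(\min_ku_k)^4$.
So for all but $O(L)$ bonds, the probability of $\sigma_i\sigma_j\ne{\bf 1}$ is
bounded below, locally uniformly in $K$.
The same holds with $u^*$ in place of $u$.
This proves the monotonicity and the bounds on difference quotients.
The values at the endpoints follow from Lemma \ref{lem:series} when the weights
tend to $0$, and from continuity when they tend to $1$.

Let $n=0$, and give each bond $b$ its own parameter $\theta_b$.
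Let $F'$ be the gauge class on the graph without $b$.
Let $\eta$ be the product of $\tau$ along a path in that graph joining the ends
of $b$, and put $t_b={\rm E}[\eta|F']$.
Since $F$ is equivalent to the pair $(F',\tau_b\eta)$, we have
$H(F)=H(F')+{\rm E}\,h((1+\theta_bt_b)/2)$.
Differentiation gives
\begin{equation}
 (N-1)\frac{dg_L^*}{d\theta}=\sum_ba_b,\qquad
 -(N-1)\frac{dg_L}{d\theta}=\sum_b(K-a_b),
\end{equation}
where $a_b={\rm E}[t_b\artanh(\theta t_b)]\in[0,K]$.

For a bond in the bulk, choose the path along the other three sides of a
plaquette.
Then $a_b\ge\theta\,{\rm E}t_b^2\ge\theta({\rm E}\eta)^2=\theta^7$.
Up to sign, $t_b$ is the thermal correlation of the two ends of $b$ in the graph
without $b$.
One of these ends has only three other bonds, so $|t_b|\le\tanh3K$ and
$a_b\le K\tanh3K$.
This proves the monotonicity and the bounds.
The endpoint values follow from Eq.~(\ref{duality}), from $0\le g\le2h(p)$ and
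from Lemma \ref{lem:series}(ii).
\hfil\qed

\vspace{2mm}
Following \cite{N07}, define $d_L$ and $d$ by $g_L(d_L(K))=g_L^*(K)$ and
\begin{equation}
 g(d(K))=g^*(K)=g(K)+\ell(K).
 \label{def_d}
\end{equation}
By Lemma \ref{lem:monotone} these are decreasing bijections of $(0,\infty)$,
and $d_L\to d$ pointwise.
Both $d$ and its inverse are locally Lipschitz.
The unique fixed point $K_0$ of $d$ is the zero of $\ell$, which is the
conjectured transition point.

The analyticity hypothesis of \cite{N07} can be read in two ways, and we treat
both.
\begin{itemize}
\item[(A)] The function $d$ is real-analytic on $(0,\infty)$.
\item[(U)] Every $K>0$ has a complex neighborhood on which the functions $d_L$,
for all large $L$, are holomorphic and bounded uniformly in $L$.
\end{itemize}
By Vitali's theorem, (U) implies (A), with uniform convergence $d_L\to d$ in a
complex neighborhood of each $K>0$.

\section{Iteration of the duality map}
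Applying Eq.~(\ref{def_d}) twice gives
\begin{equation}
 g(f(K))=g(K)+\varphi(K),\qquad f=d\circ d,\qquad \varphi=\ell+\ell\circ d .
 \label{twice}
\end{equation}
If $f$ is the identity, this puts no restriction on $g$.
We first determine when that happens.

\begin{theorem}
For $n=1,2$, the function $d_L=d$ is the analytic involution
\begin{equation}
 \tanh^2d(K)=\frac{1-\theta^2}{1+(2^n-1)\theta^2}.
 \label{involution}
\end{equation}
In all other cases $d$ is not an involution. More precisely,
\begin{equation}
 \lim_{K\to\infty}\{d(d(K))-K\}=\left\{\begin{array}{ll}
 \frac38\log\frac n2&(n\ge3)\\[1mm] +\infty&(n=0).\end{array}\right.
 \label{shift}
\end{equation}
\label{th:iterate}
\end{theorem}
{\em Proof.}
For $n=1,2$ and every $k\ge1$, we have $u_k^*=\theta^2$, and $u_k$ equals the
right-hand side of Eq.~(\ref{involution}).
The function defined by that equation thus satisfies $u(d(K))=u^*(K)$, which
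proves the first statement.

For the other cases let $K\to\infty$ and put
\[
 D=d(K)\to0,\qquad t=\tanh D,\qquad r'=e^{-2d(D)}\to0 .
\]
Equation (\ref{def_d}), at $K$ and at $D$, gives
\begin{equation}
 g^*(D)-\ell(D)=g(K)+\ell(K),\qquad g(d(D))=g^*(D).
 \label{twosteps}
\end{equation}

Let $n\ge3$.
By Eq.~(\ref{weights}), exactly $M=n+1$ elements of $\{\pm1\}^n$, those with
$k=1$ or $k=n$, have $u\sim r$.
The other elements different from ${\bf 1}$ have $u=O(r^2)$.
Likewise exactly $M^*=n(n+1)/2$ elements, those with $k=1$ or $k=2$, have
$u^*(D)=t^2$, and the others have $u^*(D)=O(t^4)$.
By Eq.~(\ref{ell}), the first relation in (\ref{twosteps}) is
\[
 2\log(1+U^*(D))-g^*(D)=2\log(1+U(K))-g(K).
\]
Lemma \ref{lem:series} gives $g^*(D)=O(t^8)$ and $g(K)=O(r^4)$, so
$M^*t^2\sim Mr$.
By the same lemma, the second relation gives $Mr'^4\sim M^*t^8$.
Therefore
\[
 \frac{r'}{r}\to\Big(\frac{M}{M^*}\Big)^{3/4}=\Big(\frac2n\Big)^{3/4},
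\]
which is Eq.~(\ref{shift}).

Let $n=0$.
Then $\ell(D)=-\log2+t^2+O(t^4)$ and $g^*(D)=O(t^8)$.
Since $g(K)\ge0$, the first relation in (\ref{twosteps}) gives
\[
 t^2+O(t^4)\le2h(p)=O(r\log(1/r)).
\]
The second relation and Lemma \ref{lem:series}(ii) give $r'^2=O(t^8)$.
Thus $r'=O(r^2\log^2r)$, and $r'/r\to0$.
\hfil\qed

\vspace{2mm}
We next study Eq.~(\ref{twice}) near a fixed point of $f$.
Below, $f^j$ denotes the $j$th iterate.

\begin{lemma}
Let $f$ and $\varphi$ be real-analytic near $0$, with $f(0)=0$, $f'(0)>0$ and
$f$ not the identity.
Let $y$ be a Lipschitz function with $y\circ f=y+\varphi$ near $0$.
Then $y$ is $C^\infty$ near $0$ and analytic in a punctured real neighborhood
of $0$.
It is also analytic at $0$ if $f'(0)\ne1$, or if its Taylor series at $0$ has a
positive radius of convergence.
\label{lem:functional}
\end{lemma}
{\em Proof.}
We have $\varphi(0)=0$ and may assume $y(0)=0$.
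The equation keeps its form when $f$ and $\varphi$ are replaced by $f^{-1}$ and
$-\varphi\circ f^{-1}$.
If $f'(0)\ne1$, we may therefore assume $f'(0)<1$.
Then $y=-\sum_{j\ge0}\varphi\circ f^j$, and the series converges uniformly in a
complex disk.

Now let $f(x)=x+ax^{k+1}+O(x^{k+2})$ with $a\ne0$ and $k\ge1$.
The Lipschitz condition gives $\varphi(x)=O(x^{k+1})$.
Since $f(x)^m-x^m=max^{m+k}+\cdots$, the equation has a unique formal solution
$\sum_{m\ge1}b_mx^m$.
Let $Q$ be its truncation at degree $m_0$ and put $R=y-Q$.
Then
\[
 R\circ f-R=\psi,
\]
where $\psi$ is analytic and $\psi(z)=O(z^{m_0+k+1})$.

Consider small $x>0$; the side $x<0$ is treated by reflection.
Passing to $f^{-1}$ if necessary, we may assume $a<0$, so that $x_j=f^j(x)$
decreases to $0$.
Choose $\delta\in(0,1)$ such that ${\rm Re}\,(1+w)^k\ge3/4$ for $|w|\le\delta$,
and let $\Delta(x)=\{z:|z-x|\le\delta x\}$.
For $z\in\Delta(x)$ and $x$ small,
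\[
 |f'(z)|\le1-\tfrac32|a|x^k+O(x^{k+1})\le\frac{f(x)}{x}.
\]
Hence $f$ maps $\Delta(x)$ into $\Delta(f(x))$.
It follows that, for $z\in\Delta(x)$,
\[
 \sum_{j\ge0}|\psi(f^j(z))|\le C\sum_{j\ge0}x_j^{m_0+k+1}
 \le C'x^{m_0}\sum_{j\ge0}(x_j-x_{j+1})=C'x^{m_0+1}.
\]
The series $-\sum_j\psi\circ f^j$ is thus holomorphic inside $\Delta(x)$.
At real points it equals $R$, since $R$ is continuous and $R(0)=0$.
So $y$ is analytic at $x$, and Cauchy's estimate gives
$R^{(s)}(x)=O(x^{m_0+1-s})$.
All derivatives of $R$ up to order $m_0$ therefore tend to $0$ from both sides.
As $m_0$ is arbitrary, $y$ is $C^\infty$, with Taylor series $\sum b_mx^m$.

Suppose finally that this series converges to an analytic function $Y$.
Then $Y\circ f=Y+\varphi$, so $y-Y$ is continuous and invariant under $f$.
Every nearby real point tends to $0$ under iteration of $f$ or of $f^{-1}$.
Hence $y=Y$.
\hfil\qed

\begin{theorem}
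Let $n\ge3$ or $n=0$, and assume {\rm (A)}.
Then the free energy $g$ is $C^\infty$ on $(0,\infty)$.
If it is not analytic at a point $K_*$, then $f(K_*)=K_*$, $f'(K_*)=1$, and the
Taylor series of $g$ at $K_*$ has radius of convergence zero.
\label{th:smooth}
\end{theorem}
{\em Proof.}
Under (A), the functions $f$ and $\varphi$ in Eq.~(\ref{twice}) are analytic.
Since $d^{-1}$ is locally Lipschitz, $f'>0$, so $f^{-1}$ is analytic too.
By Theorem \ref{th:iterate} and the identity theorem, $f$ is not the identity on
any interval.
As $g$ is locally Lipschitz, Lemma \ref{lem:functional} applies at every fixed
point of $f$ and gives the assertions there.

Let $K$ not be a fixed point, and consider the largest interval around $K$
that contains no fixed point.
Because $f(K_0)=K_0$, this interval has an endpoint in $(0,\infty)$, and that
endpoint is fixed.
The orbit of $K$ under $f$ or $f^{-1}$ converges to it.
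By Lemma \ref{lem:functional}, $g$ is analytic at some point of the orbit.
Finitely many applications of Eq.~(\ref{twice}) show that $g$ is analytic at $K$.
\hfil\qed

\vspace{2mm}
Call a singularity of $g$ {\em ordinary} unless $g$ is $C^\infty$ near it and
has a Taylor series of radius zero there.
A jump or divergence in any derivative is ordinary.
This covers first-order transitions and all power-law and logarithmic
singularities.
An essential singularity $\exp(-b|K-K_c|^{-\kappa})$ on an analytic background,
as in a Kosterlitz--Thouless transition, is also ordinary.
By Theorem \ref{th:smooth}, a single ordinary singularity makes (A) false.
In the setting of \cite{N07} we can also say where $d$ is singular.

\begin{corollary}
Let $n\ge3$ or $n=0$.
Suppose that $g$ has a unique singularity $K_c$ and that it is ordinary.
Then $d$ is singular at $K_c$ and at $d^{-1}(K_c)$, and analytic elsewhere.
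The conjecture $K_c=K_0$ holds if and only if these two points coincide.
\label{cor:where}
\end{corollary}
{\em Proof.}
If neither $K$ nor $d(K)$ equals $K_c$, then $d=g^{-1}\circ g^*$ is analytic at
$K$, because $g'(d(K))\ne0$ by Lemma \ref{lem:monotone}.
The two points in the statement coincide exactly when $K_c=K_0$.
In that case analyticity of $d$ at $K_c$ would give (A), contradicting
Theorem \ref{th:smooth}.

If $K_c\ne K_0$, then $g$ is analytic at $d(K_c)$ and at $d^{-1}(K_c)$.
Analyticity of $d$ at $K_c$ would make $g=g\circ d-\ell$ analytic at $K_c$.
Analyticity of $d$ at $d^{-1}(K_c)$ would make $g=(g+\ell)\circ d^{-1}$ analytic
at $K_c$.
Both are contradictions.
\hfil\qed

\vspace{2mm}\noindent
{\em Note.}
The new case is $K_c=K_0$.
Even if the conjectured location is correct, $d$ is singular at that very point.

\section{Singularities in finite systems}
Under (U), the exception left in Theorem \ref{th:smooth} disappears.
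We use the Leau--Fatou flower theorem \cite[\S10]{Milnor} in the following form.
Let $f$ be holomorphic near a fixed point, with derivative $1$ there, and not
the identity.
Let $B$ be any neighborhood of the fixed point.
Then every other point sufficiently close to the fixed point has a neighborhood
whose iterates, under $f$ or under $f^{-1}$, stay in $B$ and converge uniformly
to the fixed point.

\begin{theorem}
Let $n\ge3$ and assume {\rm (U)}.
Then $g$ is analytic on all of $(0,\infty)$.
\label{th:uniform}
\end{theorem}
{\em Proof.}
We regard all functions as functions of $r=e^{-2K}$, and conjugate the maps
accordingly.
By Theorem \ref{th:smooth} it is enough to consider a fixed point $r_*$ of $f$
with $f'(r_*)=1$.

By Eq.~(\ref{weights}), $\Pi_L(r)=(1+r^{n+1})^{N_B}\Zt(u)$ is a polynomial of
degree at most $(n+1)N_B$.
Let $\nu_L$ be the counting measure of its zeros, divided by $N-1$.
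Its mass is at most $2(n+1)$, so a subsequence converges vaguely to a finite
measure $\nu$.

By (U), the maps $f_L=d_L\circ d_L$ converge uniformly to $f$ on a complex disk
around $r_*$.
On a smaller disk they are injective for large $L$.
The finite-size version of Eq.~(\ref{twice}) continues analytically to this
disk.
It says that $\Pi_L\circ f_L$ equals $\Pi_L$ times a holomorphic function
without zeros.
Thus $f_L$ preserves $\nu_L$ near $r_*$, and in the limit $f$ preserves $\nu$
near $r_*$.

Take a point close to $r_*$ and different from it.
Choose a small closed disk $W\not\ni r_*$ around this point, as in the flower
theorem.
All sufficiently high iterates of $W$ are disjoint from $W$.
By injectivity, infinitely many iterates are pairwise disjoint.
They all have the same mass and $\nu$ is finite, so $\nu(W)=0$.
Hence on the closure of a small disk $B$ centered at $r_*$ we have
$\nu=m\delta_{r_*}$ for some $m\ge0$.

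On a real interval $I$ around $r_*$ with closure in $B$, write
\[
 \frac{\log\Pi_L(r)}{N-1}=C_L+\int_B\log|r-\xi|\,d\nu_L(\xi)
 +\int_{B^c}\log\Big|\frac{r-\xi}{r_*-\xi}\Big|\,d\nu_L(\xi).
\]
The left-hand side converges to $g+2\log(1+r^{n+1})$.
The first integral converges in $L^1(I)$ to $m\log|r-r_*|$, since
$\xi\mapsto\log|\cdot-\xi|$ is continuous into $L^1(I)$.
The second integral is harmonic in $B$ and locally bounded uniformly in $L$, so
it converges along a further subsequence to a harmonic function.
The constants $C_L$ then converge too.
Thus on $I$ the function $g$ is $m\log|r-r_*|$ plus an analytic function.
Since $g$ is bounded, $m=0$.
\hfil\qed

\vspace{2mm}
For the quenched system we can refute (U) without any assumption about the
transition.
Let $\langle\cdot\rangle_r$ denote the average in the pure ferromagnet on the
infinite square lattice whose coupling has hyperbolic tangent $r$, and let
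$\sigma_A=\prod_{i\in A}\sigma_i$.
We need the following standard consequences of the cluster expansion \cite{KP}.

\begin{lemma}
There is $r_0>0$ with the following properties.
{\rm (i)} For large $L$, no $P_F$ vanishes in the complex disk $|\theta|<r_0$.
{\rm (ii)} Let $A$ be a set of four plaquettes at fixed positions relative to
the center of $G_L$, and let $F(A)$ be the class in which exactly these are
frustrated.
Then $P_{F(A)}/P_{F(\emptyset)}\to\langle\sigma_A\rangle_r$ uniformly in the
complex disk $|r|<r_0$.
The limit is bounded there by a constant independent of $A$.
\label{lem:cluster}
\end{lemma}
{\em Proof.}
(i) Fix the two terminal spins and expand $\prod(1+\theta\tau_{ij}S_iS_j)$.
Summing over the other spins gives a gas of polymers.
These are sets of bonds connected through non-terminal sites, which have degree
at most four.
A polymer with $m$ bonds has activity of modulus $|\theta|^m$.
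For small $|\theta|$ the cluster expansion therefore converges, uniformly in $L$
and $\tau$.

An activity depends on the terminal spins only if the polymer joins the two
terminals.
Such a polymer is either the extra bond or has at least $L$ bonds.
The four partition functions with fixed terminal spins are thus nonzero and have
ratios $1+O(\theta)+o(1)$, so their sum is nonzero.

(ii) The probability $P_{F(A)}$ is proportional to $\sum_\omega r^{|\omega|}$,
where $\omega$ runs over the dual subgraphs whose sites of odd degree are
exactly $A$.
The ratio in the statement is therefore the correlation of $\sigma_A$ in the
pure ferromagnet on the dual of $G_L$, which is again $G_L$.
In the expansion of (i), with the terminal spins fixed, this correlation is a
sum over the polymers attached to $A$.
Each term carries a ratio of polymer partition functions whose modulus is at
most exponential in the size of these polymers.
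For small $|r|$ the sum is dominated by a convergent series independent of $L$
and $A$.
It converges term by term to a limit that does not depend on the terminal spins.
\hfil\qed

\begin{theorem}
For the quenched system, {\rm (U)} is false.
It fails at arbitrarily large values of $K$.
\label{th:quenched}
\end{theorem}
{\em Proof.}
Suppose that (U) holds at every $K$ with $r=e^{-2K}\in(0,r_1]$, and at the
corresponding points $d_L\to d$ in a complex neighborhood by Vitali's theorem.
We may decrease $r_1$ so that $r_1<\min(r_0,1/27)$ and $\tanh d(K)<r_0$ on this
range.

We first show that each such $r$ has a complex disk around it in which no $P_F$
vanishes, for all large $L$.
By Lemma \ref{lem:cluster}(i), $g_L$ is holomorphic for $|\theta|<r_0$.
Hence $g_L=g_L\circ d_L-\ell$ extends holomorphically to a fixed disk around
$r$, and so does $H(F)=-\sum_FP_F\log P_F$.
Suppose that a point of this disk is a zero of order $m_F$ of $P_F$, with the
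$m_F$ not all zero.
Continuation around the point changes $H(F)$ by $-2\pi i\sum_Fm_FP_F$.
The sum is positive for real $K>0$, so it does not vanish identically.
This contradicts single-valuedness.

By Lemma \ref{lem:cluster}(ii) and Hurwitz's theorem, no four-point function
$\langle\sigma_A\rangle_r$ vanishes in these disks, which we shrink to lie in
$|r|<r_0$.
Fix an integer $k$ and take
\[
 A_m=\{0,\ a,\ b,\ a+b\},\qquad a=((2k-1)m,\,0),\qquad b=(km,\,km).
\]
In each disk the functions $m^{-1}\log\langle\sigma_{A_m}\rangle_r$ are
holomorphic, with real parts bounded above.
If they converge to a finite limit for real $r$, they form a normal family, and
the limit is analytic on $(0,r_1]$.

We compute this limit.
For real $r$, the inequalities of Griffiths and Lebowitz
\cite{Griffiths67,Lebowitz} place $\langle\sigma_{A_m}\rangle_r$ between the
largest and the sum of the three products of two-point functions obtained by
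pairing its sites.
For $0<r<\sqrt2-1$ the exact solution gives \cite{McCoyWu}
\[
 \lim_{m\to\infty}\langle\sigma_{0}\sigma_{(m,0)}\rangle_r^{1/m}
 =\frac{r(1+r)}{1-r},\qquad
 \lim_{m\to\infty}\langle\sigma_{0}\sigma_{(m,m)}\rangle_r^{1/m}
 =\Big(\frac{2r}{1-r^2}\Big)^2 .
\]
The pairings along $a$ and along $b$ therefore have exponential rates
\[
 \lambda_1(r)=(4k-2)\log\frac{r(1+r)}{1-r},\qquad
 \lambda_2(r)=4k\log\frac{2r}{1-r^2}.
\]
The third pairing has total lattice length $(6k-2)m$.
A two-point function is at most the sum of $r^{|\gamma|}$ over self-avoiding
walks $\gamma$ joining its sites \cite{Fisher}.
The third rate is thus at most $(6k-2)\log3r$, which is less than $\lambda_1$
for $r\le1/27$.
The limit is consequently $\max(\lambda_1,\lambda_2)$.

Now
\[
 \lambda_2-\lambda_1=4k\log\frac{2}{(1+r)^2}+2\log\frac{r(1+r)}{1-r}.
\]
For large $k$ this is positive at $r=r_1$, while it tends to $-\infty$ as
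$r\to0$.
So $\max(\lambda_1,\lambda_2)$ equals the analytic function $\lambda_1$ near
$r=0$ but not at $r_1$.
It cannot be analytic on $(0,r_1]$, a contradiction.
\hfil\qed

\vspace{2mm}\noindent
{\em Note.}
The singularities used here come from very rare patterns of frustration.
Their presence does not by itself show that the limit $d$ is singular.
That question is the subject of Theorem \ref{th:smooth}.

\section{Concluding remarks}
Table 1 summarizes the results.
The analyticity hypothesis holds for $n=1,2$, where the model and its dual
follow the same curve in the space of Boltzmann factors.
For $n\ge3$ the model has $n+1$ lowest bond excitations and its dual has
$n(n+1)/2$.
This mismatch prevents $d$ from being an involution, and analyticity of $d$ is
then incompatible with an ordinary phase transition.
The same conclusion holds for the quenched system.

\begin{table}[hb]
\begin{center}
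\begin{tabular}{@{}llll@{}}
\hline
System & $\lim_{K\to\infty}\{d(d(K))-K\}$ & Hypothesis (A) & Hypothesis (U)\\
\hline
$n=1,2$  & $0$                 & true                   & true\\
$n\ge3$  & $\frac38\log(n/2)$  & forces $g\in C^\infty$ & forces $g$ analytic\\
Quenched & $+\infty$           & forces $g\in C^\infty$ & false\\
\hline
\end{tabular}
\caption{Status of the analyticity hypothesis for the $\pm J$ Ising model on
the square lattice.}
\end{center}
\end{table}

Three things have not been proved.
First, we do not prove that $g$ has a singularity.
This is an assumption of \cite{N07}, and Theorems \ref{th:smooth} and
\ref{th:uniform} concern its compatibility with the analyticity of $d$.
Theorems \ref{th:iterate} and \ref{th:quenched} need no such assumption.

Second, under (A) alone one possibility survives.
The free energy could be infinitely differentiable at a unique singularity
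$K_0$, with a divergent Taylor series and with $d'(K_0)=-1$ exactly.
Numerical work on the quenched system points instead to a power law: the
exponent $y_1=0.655(15)$ of \cite{HPPV} corresponds by hyperscaling to a
singular part $|K-K_c|^{2/y_1}$.

Third, our theorems concern the proposed route to the conjecture and do not
disprove the equality $K_c=K_0$.
They do remove the reason for expecting it.
In the setting of Corollary \ref{cor:where}, the equality would require two
singularities of $d$ to coincide, and the estimate $p_c=0.89081(7)$ indicates
that for the quenched system they are close but distinct.

Lemma \ref{lem:functional} does not depend on the model.
To apply it to Gaussian disorder, to Potts spins or to mutually dual pairs of
lattices, one needs the analogues of Lemma \ref{lem:monotone} and
Theorem \ref{th:iterate}.
We have not carried this out.

\begin{thebibliography}{99}

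\bibitem{HN2001} H. Nishimori, {\it Statistical Physics of Spin Glasses and
Information Processing: An Introduction} (Oxford, Oxford, 2001).

\bibitem{NN} H. Nishimori and K. Nemoto, {\it J. Phys. Soc. Jpn.} {\bf 71},
1198 (2002).

\bibitem{MNN} J.-M. Maillard, K. Nemoto and H. Nishimori, {\it J. Phys.}
{\bf A36}, 9799 (2003).

\bibitem{TSN} K. Takeda, T. Sasamoto and H. Nishimori, {\it J. Phys.}
{\bf A38}, 3751 (2005).

\bibitem{N07} H. Nishimori, Duality in finite-dimensional spin glasses,
{\it J. Stat. Phys.} {\bf 126}, 977 (2007); arXiv:cond-mat/0602453.

\bibitem{HPPV} M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari,
{\it Phys. Rev.} {\bf E77}, 051115 (2008).

\bibitem{ONB} M. Ohzeki, H. Nishimori and A. N. Berker, {\it Phys. Rev.}
{\bf E77}, 061116 (2008).

\bibitem{Ohzeki} M. Ohzeki, {\it Phys. Rev.} {\bf E79}, 021129 (2009).

\bibitem{English} L. H. English, H. Luo, Y. Wang, B. Srivastava, S. D. Bartlett
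and D. J. Williamson, arXiv:2607.21160 (2026).

\bibitem{MT} R. Mukherjee and S. Trebst, arXiv:2607.18374 (2026).

\bibitem{Kuczma} M. Kuczma, {\it Functional Equations in a Single Variable}
(PWN, Warsaw, 1968).

\bibitem{Milnor} J. Milnor, {\it Dynamics in One Complex Variable}, 3rd ed.
(Princeton, Princeton, 2006).

\bibitem{JM} M. T. Jaekel and J.-M. Maillard, {\it J. Phys.} {\bf A15}, 2241
(1982).

\bibitem{Griffiths69} R. B. Griffiths, {\it Phys. Rev. Lett.} {\bf 23}, 17
(1969).

\bibitem{WuWang} F. Y. Wu and Y. K. Wang, {\it J. Math. Phys.} {\bf 17}, 439
(1976).

\bibitem{N86} H. Nishimori, {\it J. Phys. Soc. Jpn.} {\bf 55}, 3305 (1986).

\bibitem{KP} R. Koteck\'y and D. Preiss, {\it Commun. Math. Phys.} {\bf 103},
491 (1986).

\bibitem{Griffiths67} R. B. Griffiths, {\it J. Math. Phys.} {\bf 8}, 478 (1967).

\bibitem{Lebowitz} J. L. Lebowitz, {\it Commun. Math. Phys.} {\bf 35}, 87 (1974).

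\bibitem{McCoyWu} B. M. McCoy and T. T. Wu, {\it The Two-Dimensional Ising
Model} (Harvard, Cambridge, 1973).

\bibitem{Fisher} M. E. Fisher, {\it Phys. Rev.} {\bf 162}, 480 (1967).

\end{thebibliography}
\end{document}
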